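\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\medskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\claimpf}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}

\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}

\begin{document}

\title{Well-quasi-ordering tournaments and other dense digraphs by the butterfly minor relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Graph Minor Theorem fails for digraphs under the butterfly minor relation.
We prove that it holds for tournaments.
More generally, it holds for every class of digraphs whose underlying graphs contain neither a large matching nor a large half graph as the bipartite graph induced between two disjoint vertex sets.
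The same classes are well-quasi-ordered by strong minors, which extends a theorem of Kim and Seymour on semicomplete digraphs.
For hereditary classes of underlying graphs with bounded independence number, we show that our condition is also necessary, for either relation.
\end{abstract}

\section{Introduction}

Graphs and digraphs have no loops or parallel edges, but a digraph may contain both $uv$ and $vu$.
They are finite unless we say otherwise.
Two vertices of a digraph are {\it adjacent} if they are adjacent in the underlying graph, and a digraph is {\it semicomplete} if any two of its vertices are adjacent.

A reflexive and transitive relation $\preceq$ is a {\it well-quasi-ordering} if every infinite sequence $x_1,x_2,\dots$ has terms $x_i \preceq x_j$ with $i<j$.
Robertson and Seymour \cite{rs20} proved that the minor relation is a well-quasi-ordering of graphs.
Consequently, finitely many obstructions describe any minor-closed property.

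For digraphs there are two established notions of minor.
An edge $uv$ is {\it butterfly contractible} if no other edge has tail $u$, or no other edge has head $v$.
A digraph $H$ is a {\it butterfly minor} of $D$ if it arises from a subdigraph of $D$ by repeatedly contracting such edges.
This is the relation used in the theory of directed tree-width \cite{jrst} and in the Directed Grid Theorem \cite{kk}.
If strongly connected subdigraphs are contracted instead, then $H$ is a {\it strong minor} of $D$ \cite{ks}.
Neither relation is a well-quasi-ordering, as the cycles whose edges alternate in direction form an antichain.
So the problem is to determine the classes on which the Graph Minor Theorem survives.

Among sparse digraphs, the obstruction is alternation.
Digraphs in which every path changes direction a bounded number of times are well-quasi-ordered by butterfly minors, by a theorem of Chudnovsky, Muzi, Oum, Seymour and Wollan (see \cite{m}).
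Liu and Muzi \cite{lm} proved the same for strong immersions.
More recently, Cavallaro, Kawarabayashi and Kreutzer \cite{ckk} proved that Eulerian digraphs of bounded carving width are well-quasi-ordered by strong immersions.

These results do not apply to tournaments.
Chudnovsky and Seymour \cite{cs} showed that strong immersion well-quasi-orders tournaments, and Barbero, Paul and Pilipczuk \cite{bpp} extended this to semicomplete digraphs.
The work closest to ours is that of Kim and Seymour \cite{ks}.
They proved that strong minors well-quasi-order semicomplete digraphs, but not digraphs of independence number two.
This leaves two questions.
Are tournaments well-quasi-ordered by butterfly minors?
And where, between semicomplete digraphs and digraphs of bounded independence number, does well-quasi-ordering break down?
We know of no earlier answer to either question, and we answer both.

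A {\it $k$-staircase} in a graph or digraph consists of distinct vertices $u_1,\dots,u_k,v_1,\dots,v_k$ such that $u_i$ is adjacent to $v_i$ for every $i$, and $u_i$ is not adjacent to $v_j$ whenever $i<j$.
Nothing is required of the other pairs.

We treat the two minor relations together.
A {\it centred model} of $H$ in $D$ consists of disjoint sets $X_v \subseteq V(D)$ and {\it centres} $r_v \in X_v$, for $v \in V(H)$, such that the following hold.
\begin{itemize}
\item Each $D[X_v]$ is strongly connected.
\item For every edge $uv$ of $H$, some edge of $D$ has its tail in $X_u$ and has head $r_v$.
\end{itemize}
In this case $H$ is clearly a strong minor of $D$.
It is also a butterfly minor.
To see this, keep only one edge for each edge of $H$ and a spanning out-arborescence of each $D[X_v]$ rooted at $r_v$.
Every arborescence edge is then the only edge entering its head, so it can be contracted.

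\begin{theorem} \label{main}
Let $k$ be a positive integer, and let $D_1,D_2,\dots$ be digraphs with no $k$-staircase.
Then there exist $i<j$ such that $D_j$ contains a centred model of $D_i$.
In particular, digraphs with no $k$-staircase are well-quasi-ordered by butterfly minors and by strong minors.
\end{theorem}

Theorem \ref{main} applies to each of the following classes.
\begin{itemize}
\item Tournaments and semicomplete digraphs, which have no $2$-staircase.
\item Digraphs whose underlying graph is complete multipartite, with any number of parts. They have no $3$-staircase.
\item Digraphs with an edge between any two disjoint sets of $t$ vertices, which have no $2t$-staircase. For suitable $t$, these include all orientations of complements of planar graphs, or of complements of graphs of bounded degree.
\end{itemize}

When the independence number is bounded, staircases are the only obstruction.

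\begin{theorem} \label{dichotomy}
Let $\G$ be a class of graphs of bounded independence number that is closed under taking induced subgraphs.
Let $\D$ be the class of all digraphs whose underlying graphs belong to $\G$.
Then the following are equivalent.
\begin{enumerate}
\item $\D$ is well-quasi-ordered by butterfly minors.
\item $\D$ is well-quasi-ordered by strong minors.
\item For some $k$, no member of $\G$ has a $k$-staircase.
\end{enumerate}
\end{theorem}

The bound on the independence number cannot be omitted from Theorem \ref{dichotomy}, as the graphs of maximum degree one show.
We do not classify the hereditary classes of unbounded independence number.

Our proof also has the following algorithmic consequence.

\begin{corollary} \label{algorithm}
For every $k$, every property closed under butterfly minors can be decided in polynomial time on digraphs with no $k$-staircase.
\end{corollary}

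\subsection{Organization of the paper}

We start from the idea behind the ``portraits'' of Liu and Muzi \cite{lm}.
One cuts a digraph into pieces, records the sizes of the cuts as gap labels, and finds an embedding that respects the gaps by the theorem of K\v{r}\'{\i}\v{z} \cite{k}.
Menger's theorem then provides paths through the pieces that the embedding skips.
Linear versions of this scheme go back to \cite{cs,ks}.

In those papers, edges between distant pieces are either determined by the order of the pieces or few enough to be stored in labels.
Here neither is true.
Our main tool, proved in Section \ref{sec:gap} after the preliminaries in Section \ref{sec:prelim}, is a gap theorem in which the embedding also preserves the edges of an arbitrary graph with no $k$-staircase.
In Section \ref{sec:sep} we show that excluding a centred model bounds the directed path-width.
In Section \ref{sec:linked} we turn gap embeddings into centred models and prove Theorem \ref{main} and Corollary \ref{algorithm}.
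Section \ref{sec:anti} contains the antichains needed for Theorem \ref{dichotomy}.

\subsection{Notation}

We write $[n]$ for $\{1,\dots,n\}$.
An edge $uv$ of a digraph has tail $u$ and head $v$.
The set of vertices adjacent to $z$ is $N(z)$, and $N(C)=\bigcup_{z \in C}N(z)$.
Paths or edges are {\it disjoint} if they share no vertex.
Two vertex sets are {\it anticomplete} if they are disjoint and no edge joins them.
The digraph on $t$ vertices with all $t(t-1)$ edges is denoted by $K_t$.

\section{Preliminaries on Noetherian spaces and staircases} \label{sec:prelim}

Our induction needs labels that are more general than elements of a well-quasi-order.
Following Goubault-Larrecq \cite{gl}, we take them from Noetherian spaces.

A topological space is {\it Noetherian} if it has no infinite strictly increasing sequence of open sets.
Equivalently, every union of open sets equals the union of finitely many of them.
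For example, the upward closed subsets of a well-quasi-order form a Noetherian topology.
A nonempty set $C$ is {\it irreducible} if any finitely many open sets that each meet $C$ have a common point in $C$.
We call a family of sets {\it good} if there is no infinite sequence of members $O_i$ and points $t_i \in O_i$ such that $t_j \notin O_i$ whenever $i<j$.
The next lemma is standard.

\begin{lemma} \label{noeth}
The following statements hold.
\begin{enumerate}
\item The union of two good families is good, and a good family generates a Noetherian topology.
\item In a Noetherian space, every Boolean combination of open sets can be partitioned into finitely many irreducible sets, each a Boolean combination of open sets.
\end{enumerate}
\end{lemma}

\begin{pf}
The assertion about unions follows from the pigeonhole principle.
Suppose that the sets $O_i$ are finite intersections of members of a good family, that $t_i \in O_i$, and that $t_j \notin O_i$ for $i<j$.
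By passing to a subsequence, we may assume that for each $i$, one factor of $O_i$ avoids all $t_j$ with $j>i$.
This is impossible, so the finite intersections form a good family.
Hence every union of them is a finite union, and Statement 1 follows.

A subspace of a Noetherian space is Noetherian, so it is a finite union of relatively closed irreducible sets.
Remove from each of these sets the earlier ones, and discard empty sets.
A nonempty relatively open subset of an irreducible set is irreducible, so Statement 2 follows.
\end{pf}

Excluding a staircase is a chain condition on neighbourhoods.
In the complement graph, it corresponds to the equations of Pillay and Srour \cite{ps} and to the bounded semi-ladder index of \cite{fpst}.

\begin{lemma} \label{stair}
For all positive integers $k,m$ there is an integer $\nu(k,m) \geq m$ such that the following hold in every finite or infinite graph with no $k$-staircase.
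\begin{enumerate}
\item The sets $N(z)$ form a good family.
\item Given $\nu(k,m)$ disjoint edges $x_iy_i$, there is a set $I$ of $m$ indices such that $x_i$ is adjacent to $y_j$ for all $i,j \in I$.
\end{enumerate}
\end{lemma}

\begin{pf}
Suppose that $v_i \in N(u_i)$ for all $i \geq 1$, and $v_j \notin N(u_i)$ for $i<j$.
Then the $u_i$ are distinct, and so are the $v_i$.
Thus each edge $u_iv_i$ meets at most two others.
So we can choose $k$ disjoint ones, and they form a $k$-staircase.
This proves Statement 1.

For Statement 2, colour each pair $i<j$ according to which of $x_iy_j$ and $y_ix_j$ are edges.
Ramsey's theorem gives a homogeneous set of size $\max\{k,m\}$.
If either kind of edge is missing on this set, we obtain a $k$-staircase.
\end{pf}

\section{Gap graphs} \label{sec:gap}

Fix $k$ throughout this section.
A {\it gap graph of depth $h$} is a nonempty linearly ordered set $A$, possibly infinite, together with
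\begin{itemize}
\item a graph on $A$ with no $k$-staircase, and
\item a function $g$ from the pairs $x<y$ to $\{0,\dots,h-1\}$ such that $g(x,z)=\min\{g(x,y),g(y,z)\}$ whenever $x<y<z$.
\end{itemize}
A gap graph of depth $0$ is a single point.
An {\it embedding} of gap graphs is a strictly increasing map that preserves $g$ and sends edges to edges.
It may also send non-edges to edges.

If $h \geq 1$, the {\it blocks} of $A$ are the maximal sets on which $g$ is positive.
They partition $A$ into intervals.
Each block, with the function $g-1$, is a gap graph of depth $h-1$.

For a topological space $T$, let $\A_h(T)$ be the set of pairs $(A,\lambda)$, where $A$ is a finite gap graph of depth $h$ and $\lambda:A \to T$.
A {\it pattern of depth $h$ over $T$} is a pair $(F,O)$, where $F$ is a finite gap graph of depth $h$ and $O(x)$ is an open subset of $T$ for each $x \in F$.
Let $[F,O]$ be the set of all $(A,\lambda) \in \A_h(T)$ for which some embedding $\phi:F \to A$ satisfies $\lambda(\phi(x)) \in O(x)$ for all $x$.

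We shall use ultraproducts over a fixed nonprincipal ultrafilter on the positive integers.
A subset of an ultraproduct is {\it internal} if it is an ultraproduct of subsets.
Internal sets are closed under finite Boolean operations.
By \L o\'{s}'s theorem, a first-order statement about an ultraproduct and finitely many internal sets holds if and only if the set of factors in which it holds belongs to the ultrafilter.

\begin{theorem} \label{gap}
For every $h \geq 0$ and every Noetherian space $T$, the sets $[F,O]$ form a good family of subsets of $\A_h(T)$.
\end{theorem}

\begin{pf}
We use induction on $h$, for all $T$ simultaneously.
The case $h=0$ says that the open sets of $T$ form a good family, which is clear.

Let $h \geq 1$.
Suppose that $(A_i,\lambda_i) \in [F_i,O_i]$ for all $i \geq 1$, and that $(A_j,\lambda_j) \notin [F_i,O_i]$ for $i<j$.
Transfer $O_i$ along an embedding of $F_i$ in $A_i$ that witnesses the first condition, and assign the set $T$ to the remaining points of $A_i$.
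This can only shrink $[F_i,O_i]$.
So we may assume that $F_i=A_i$ and that $\lambda_i(x) \in O_i(x)$ for all $x \in A_i$.

Let $A$ be the ultraproduct of the $A_i$.
It is a gap graph of depth $h$.
Its ordered set of blocks, $\Lambda$, is the ultraproduct of the sets of blocks of the $A_i$.
So every nonempty internal subset of $\Lambda$ has a first and a last element.

For an open set $O \subseteq T$, let $O^* \subseteq A$ be the ultraproduct of the sets $\lambda_i^{-1}(O)$.
The map $O \mapsto O^*$ preserves inclusions and finite unions, so the sets $O^*$ form a good family.
Give $A$ the topology generated by the sets $O^*$ and the sets $N(z)$ for $z \in A$.
By Lemmas \ref{noeth} and \ref{stair}, this topology is Noetherian.
Every open set is a finite union of finite intersections of generators, and hence is internal.

For a pattern $(F,W)$ of depth $h-1$ over $A$, let $\langle F,W \rangle$ be the set of blocks of $A$ into which $F$ has an embedding $\phi$ with $\phi(x) \in W(x)$ for all $x$.
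This is an internal subset of $\Lambda$.
For $I \subseteq \Lambda$, let $\Omega(I) \subseteq \A_{h-1}(A)$ be the union of all sets $[F,W]$ such that $\langle F,W \rangle \cap I=\emptyset$.
A block lies in $\langle F,W \rangle$ exactly when one of its finite subsets, labelled by the inclusion map, lies in $[F,W]$.
Therefore
\begin{equation} \label{omega}
\langle F,W \rangle \cap I=\emptyset \quad \mbox{if and only if} \quad [F,W] \subseteq \Omega(I).
\end{equation}
By the induction hypothesis for the space $A$, the sets $[F,W]$ generate a Noetherian topology on $\A_{h-1}(A)$.
Each $\Omega(I)$ is open in it.

In this proof, an {\it interval} of $\Lambda$ is required to have a first and a last element, so it is internal.
An interval $I$ is {\it rich} if it has a nonempty initial segment $J$ with no last element such that every set $\langle F,W \rangle$ meeting $I$ contains arbitrarily late elements of $J$.

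\claim{1} $\Lambda$ can be partitioned into finitely many intervals, each of which is rich or a singleton.

\claimpf{1}
Call $\beta \in \Lambda$ {\it reached} if $\{\alpha: \alpha \leq \beta\}$ has such a partition.
The first element is reached, and so is the successor of any reached element.
Suppose that the last element is not reached.
Let $J_0$ consist of the reached elements and all elements preceding one of them.
Then $J_0$ is a proper initial segment of $\Lambda$ with no last element.

Among the intervals $(\beta,\gamma]$ with $\beta$ reached and $\gamma \notin J_0$, choose $I=(\beta,\gamma]$ with $\Omega(I)$ maximal.
Let $\langle F,W \rangle$ meet $I$.
By maximality and (\ref{omega}), it meets every subinterval of $I$ of the same form.
Let $\beta' \geq \beta$ be reached, and let $\delta$ be the first element of $\langle F,W \rangle \cap (\beta',\gamma]$.
If $\delta \notin J_0$, then its predecessor $\delta^-$ is not in $J_0$ either, and $\langle F,W \rangle$ misses $(\beta',\delta^-]$, a contradiction.
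So $\delta \in J_0$.
Hence $I$ is rich, with $J=I \cap J_0$.
But then $\gamma$ is reached, a contradiction.
$\Box$

\medskip

Let $I_1,\dots,I_m$ be the intervals given by Claim 1, in order.
Write each $\Omega(I_s)$ as a union of finitely many sets $[F,W]$, and call these patterns {\it forbidden for $s$}.
By Lemma \ref{noeth}, we can partition $A$ into internal irreducible sets $C_1,\dots,C_q$ such that every open set occurring in a forbidden pattern is a union of some of them.
For $c \in [q]$, let $T_c$ be the union of all open sets $O \subseteq T$ with $O^* \cap C_c=\emptyset$.
It is a finite union of such sets, so $T_c^* \cap C_c=\emptyset$.

The partitions $I_1,\dots,I_m$ and $C_1,\dots,C_q$ are ultraproducts of partitions.
These give every block of every $A_i$ an {\it index} in $[m]$, and every point $x$ a {\it colour} $c(x) \in [q]$.
By \L o\'{s}'s theorem, we can fix $i$ such that the following hold in $A_i$.
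\begin{itemize}
\item[(a)] The indices of the blocks are nondecreasing. If $I_s$ is a singleton, then only one block has index $s$.
\item[(b)] If $x$ and $y$ are adjacent, then $A$ has an edge between $C_{c(x)}$ and $C_{c(y)}$.
\item[(c)] Every point $x$ satisfies $\lambda_i(x) \notin T_{c(x)}$.
\item[(d)] If $(F,W)$ is forbidden for $s$, then no embedding $\phi$ of $F$ in a block of index $s$ satisfies $C_{c(\phi(x))} \subseteq W(x)$ for all $x \in F$.
\end{itemize}

\claim{2} Let $B$ be a block of $A_i$ of index $s$. For each $x \in B$, let $U(x)$ be an open subset of $A$ that meets $C_{c(x)}$. Then $\langle B,U \rangle$ meets $I_s$.

\claimpf{2}
Choose $\kappa(x) \in U(x) \cap C_{c(x)}$ for each $x \in B$.
Then $(B,\kappa) \in [B,U]$, while (d) shows that $(B,\kappa) \notin \Omega(I_s)$.
The claim follows from (\ref{omega}).
$\Box$

\medskip

We now define an embedding $\phi:A_i \to A$, one block at a time, in order.
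Let $B$ be the next block, and let $s$ be its index.
For $x \in B$, let $U(x)$ be the intersection of the following open sets:
\begin{itemize}
\item $O_i(x)^*$;
\item $N(\phi(y))$, for each neighbour $y$ of $x$ in an earlier block;
\item $N(C_{c(y)})$, for each neighbour $y$ of $x$ in a later block.
\end{itemize}
We shall choose $\phi(x) \in U(x)$.

Each of the listed sets meets $C_{c(x)}$.
For the first, this follows from (c) and $\lambda_i(x) \in O_i(x)$.
For the second, it holds because $\phi(y) \in U(y) \subseteq N(C_{c(x)})$.
For the third, it follows from (b).
As $C_{c(x)}$ is irreducible, $U(x)$ meets it.
So $\langle B,U \rangle$ meets $I_s$ by Claim 2.
If $I_s$ is a singleton, we embed $B$ in its only block.
Otherwise we embed $B$ in a block of $\langle B,U \rangle$ that lies in the segment $J$ of $I_s$ and comes after all blocks used so far.
In both cases we can ensure that $\phi(x) \in U(x)$ for all $x \in B$.

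By (a), the blocks of $A_i$ are sent to distinct blocks of $A$ in the correct order.
So $\phi$ is strictly increasing and preserves $g$.
It preserves edges within blocks by construction, and edges between blocks by the choice of $U$.
Moreover, $\phi(x) \in O_i(x)^*$ for all $x$.
Since $A_i$ is finite, \L o\'{s}'s theorem gives $j>i$ with $(A_j,\lambda_j) \in [A_i,O_i]$, a contradiction.
\end{pf}

\begin{corollary} \label{gapwqo}
Let $h \geq 0$, and let $(Q,\leq_Q)$ be a well-quasi-order.
For $i \geq 1$, let $A_i$ be a finite gap graph of depth $h$, and let $\lambda_i:A_i \to Q$.
Then there exist $i<j$ and an embedding $\phi:A_i \to A_j$ such that $\lambda_i(x) \leq_Q \lambda_j(\phi(x))$ for all $x \in A_i$.
\end{corollary}

\begin{pf}
Give $Q$ the topology of upward closed sets.
Apply Theorem \ref{gap} to the sets $[A_i,O_i]$, where $O_i(x)=\{q \in Q: \lambda_i(x) \leq_Q q\}$.
\end{pf}

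\section{Separations and path-width} \label{sec:sep}

The aim of this section is Theorem \ref{width}.
For semicomplete digraphs, a result of this kind is due to Fradkin and Seymour \cite{fs}, and Kitsunai, Kobayashi and Tamaki \cite{kkt} studied path-width when each vertex has boundedly many non-neighbours.
We adapt the uncrossing argument of \cite{fs}, measuring a vertex set by its path-width rather than by its size.

A {\it separation} of $D$ is an ordered partition $\sigma=(L_\sigma,S_\sigma,R_\sigma)$ of $V(D)$ into possibly empty sets such that no edge goes from $L_\sigma$ to $R_\sigma$.
Its {\it order} is $|\sigma|=|S_\sigma|$.
We write $\sigma \leq \tau$ if $L_\sigma \subseteq L_\tau$ and $R_\sigma \supseteq R_\tau$.
View $\sigma$ as the function with values $2,1,0$ on $L_\sigma,S_\sigma,R_\sigma$, respectively.
Then the pointwise minimum $\sigma \wedge \tau$ and the pointwise maximum $\sigma \vee \tau$ are separations, and
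\begin{equation} \label{modular}
|\sigma \wedge \tau|+|\sigma \vee \tau|=|\sigma|+|\tau|.
\end{equation}

A {\it layout} of an $n$-vertex digraph $D$ is a sequence of separations $\sigma_0,\dots,\sigma_{2n}$ from $(\emptyset,\emptyset,V(D))$ to $(V(D),\emptyset,\emptyset)$ with the following property.
For each $l \in [2n]$, {\it step} $l$, from $\sigma_{l-1}$ to $\sigma_l$, either {\it introduces} one vertex by moving it from $R$ to $S$, or {\it forgets} one vertex by moving it from $S$ to $L$.
The {\it width} of the layout is $\max_l|\sigma_l|$.
Let $\mu(D)$ be the least width of a layout of $D$, and write $\mu(X)$ for $\mu(D[X])$.
If $D$ is nonempty, then $\mu(D)-1$ is its directed path-width.

The function $\mu$ is monotone, and $D[X]$ has an edge if $\mu(X) \geq 2$.
For every set $X$ and separation $\sigma$ we have
\begin{equation} \label{split}
\mu(X) \leq \max\{\mu(X \cap L_\sigma),\mu(X \cap R_\sigma)\}+|\sigma|.
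\end{equation}
Indeed, we can introduce $X \cap S_\sigma$, run a layout of $X \cap L_\sigma$, run a layout of $X \cap R_\sigma$, and forget $X \cap S_\sigma$.

The use of a minimum hitting set in the next proof follows Reed \cite{r}.

\begin{lemma} \label{halve}
For all positive integers $k,t$ there is a positive integer $r$ such that the following holds.
Let $D$ have no $k$-staircase and no centred model of $K_t$.
If $q \geq 1$ and $X \subseteq V(D)$ satisfies $\mu(X) \geq q+r$, then $D$ has a separation $\tau$ of order less than $r$ with $\mu(X \cap L_\tau) \geq q$ and $\mu(X \cap R_\tau) \geq q$.
\end{lemma}

\begin{pf}
Choose $m$ such that every $2$-colouring of the edges of the complete bipartite graph $K_{m,m}$ contains a monochromatic $K_{2t,2t}$.
Let $\nu=\nu(k,m)$ and $r=4\nu$.
Suppose that $\tau$ does not exist.

Let $S$ be a set of fewer than $r$ vertices.
Order the strong components of $D-S$ so that no edge goes from an earlier one to a later one.
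As in (\ref{split}), some component $C$ satisfies $\mu(X \cap C) \geq q$.
It is unique, since splitting the order between two such components would give $\tau$.
Call it $C(S)$.
Uniqueness implies that $C(S') \subseteq C(S)$ whenever $S \subseteq S'$ and $|S'|<r$.
Hence the sets $C(S)$ with $|S|<2\nu$ pairwise intersect.

Let $W$ be a smallest set meeting all of these sets.
Then $|W| \geq 2\nu$, for otherwise $W$ would miss $C(W)$.
Let $|S|<2\nu$.
Any of the sets that avoids $S$ is strongly connected and meets $C(S)$, so it is contained in $C(S)$.
Thus $S \cup (W \cap C(S))$ meets all of them, and therefore $|W-C(S)| \leq |S|$.

Take disjoint sets $W_1,W_2 \subseteq W$ of size $\nu$.
Both meet $C(S)$ whenever $|S|<\nu$.
By Menger's theorem, there are $\nu$ disjoint directed paths from $W_1$ to $W_2$.
A path that avoids $S$ and has both ends in $C(S)$ is contained in $C(S)$.
So for $|S|<2\nu$, at most $2|S|$ of our paths are not contained in $C(S)$.

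Apply Lemma \ref{stair} to the first edges of the paths, and then use the choice of $m$.
We obtain disjoint sets $Y,Z$ of size $2t$ such that $D$ has all edges from $Y$ to $Z$, and each of $Y,Z$ has at most one vertex on each path.
If $|S|<t$, then both $Y$ and $Z$ meet $C(S)$.
Hence there are $t$ disjoint directed paths from $Z$ to $Y$.
The last vertex of each has an edge to the first vertex of each.
So their vertex sets, with the first vertices as centres, form a centred model of $K_t$, a contradiction.
\end{pf}

\begin{lemma} \label{anticomplete}
Let $k,t,r$ and $D$ be as in Lemma \ref{halve}, and let $p \geq 1$.
If $\mu(D) \geq p+r^2+3r$, then $D$ has anticomplete sets $X_1,X_2$ with $\mu(X_1) \geq p$ and $\mu(X_2) \geq p$.
\end{lemma}

\begin{pf}
Suppose not.
For separations $\sigma,\tau$, let $d(\sigma,\tau)=\mu(R_\sigma \cap L_\tau)$.
The sets $R_\sigma \cap L_\tau$ and $R_\tau \cap L_\sigma$ are anticomplete, so $d(\sigma,\tau)<p$ or $d(\tau,\sigma)<p$.
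Say that $\sigma$ and $\tau$ are {\it close} if both inequalities hold.
Say that $\sigma$ is {\it stable} if $|\sigma|<r$ and no separation close to $\sigma$ has smaller order.

Take a maximal chain of stable separations.
It starts with $(\emptyset,\emptyset,V(D))$ and ends with $(V(D),\emptyset,\emptyset)$.
We can pass from a member $\sigma$ to the next member $\sigma'$ by introducing $S_{\sigma'}-S_\sigma$, running a layout of $R_\sigma \cap L_{\sigma'}$, and forgetting $S_\sigma-S_{\sigma'}$.
This gives a layout of $D$.
So there are consecutive members $\sigma<\sigma'$ such that $X=R_\sigma \cap L_{\sigma'}$ satisfies $\mu(X) \geq p+r^2+r$.
By Lemma \ref{halve}, some separation $\tau$ of order less than $r$ satisfies
\begin{equation} \label{balanced}
\min\{\mu(X \cap L_\tau),\mu(X \cap R_\tau)\} \geq p+r|\tau|.
\end{equation}
Choose such a separation $\tau$ of least order.

Since $d(\sigma,\tau) \geq p$, we have $d(\sigma \wedge \tau,\sigma)=d(\tau,\sigma)<p$.
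Also $d(\sigma,\sigma \wedge \tau)=0$.
As $\sigma$ is stable, $|\sigma \wedge \tau| \geq |\sigma|$, so $|\sigma \vee \tau| \leq |\tau|$ by (\ref{modular}).
The separations $\sigma \vee \tau$ and $\tau$ agree on $X$, so we may replace $\tau$ by $\sigma \vee \tau$.
By the symmetric argument, we may then replace $\tau$ by $\sigma' \wedge \tau$.
Now $\sigma<\tau<\sigma'$.

By the maximality of the chain, $\tau$ is close to a separation $\rho$ of smaller order.
Applying (\ref{split}) to $X \cap L_\tau$ and $\rho$ gives
\[ \max\{\mu(X \cap L_\rho),d(\rho,\tau)\} \geq p+r|\tau|-|\rho| \geq p+r|\rho|. \]
Since $d(\rho,\tau)<p$, it follows that $\mu(X \cap L_\rho) \geq p+r|\rho|$.
In the same way, $\mu(X \cap R_\rho) \geq p+r|\rho|$.
So $\rho$ satisfies (\ref{balanced}), contrary to the choice of $\tau$.
\end{pf}

\begin{theorem} \label{width}
For all positive integers $k,t$ there is an integer $w$ such that $\mu(D) \leq w$ for every digraph $D$ with no $k$-staircase and no centred model of $K_t$.
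\end{theorem}

\begin{pf}
Let $r$ be given by Lemma \ref{halve}, and let $c=r^2+3r$.
Suppose that $\mu(D) \geq kc+2$, and let $X_0=V(D)$.
For $i=1,\dots,k$, apply Lemma \ref{anticomplete} to $D[X_{i-1}]$ to obtain anticomplete sets $X_i,Y_i \subseteq X_{i-1}$ with $\mu(X_i),\mu(Y_i) \geq (k-i)c+2$.
The sets $Y_1,\dots,Y_k$ are pairwise anticomplete, and each spans an edge.
These $k$ edges form a $k$-staircase, a contradiction.
\end{pf}

\section{Linked layouts} \label{sec:linked}

In this section we prove Theorem \ref{main}.
Given a layout, we write $\sigma_l=(L_l,S_l,R_l)$.
The layout is {\it linked} if for all $i \leq j$ there are $\min_{i \leq l \leq j}|\sigma_l|$ disjoint directed paths from $S_i$ to $S_j$.
The next lemma is known in the language of path-decompositions \cite{ks,e}; we prove the form that we need.

\begin{lemma} \label{linked}
If $\mu(D) \leq w$, then $D$ has a linked layout of width at most $w$.
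\end{lemma}

\begin{pf}
Choose a layout of width at most $w$ with $\sum_l|\sigma_l|$ minimum.
Suppose that the condition fails for some $i<j$.
By Menger's theorem, a set $S$ of size less than $\min_{i \leq l \leq j}|\sigma_l|$ meets all directed paths from $S_i$ to $S_j$ in $D-(L_i \cup R_j)$.
Let $L$ consist of $L_i$ and the vertices reachable from $S_i-S$ in $D-(L_i \cup R_j \cup S)$.
Then $(L,S,V(D)-(L \cup S))$ is a separation between $\sigma_i$ and $\sigma_j$.

Let $\tau$ be a separation of least order with $\sigma_i \leq \tau \leq \sigma_j$.
For $i \leq l \leq j$ we have $|\tau|<|\sigma_l|$, and by (\ref{modular}), both $\sigma_l \wedge \tau$ and $\sigma_l \vee \tau$ have order at most $|\sigma_l|$.
Replace $\sigma_i,\dots,\sigma_j$ by
\[ \sigma_i \wedge \tau,\ \dots,\ \sigma_j \wedge \tau=\tau=\sigma_i \vee \tau,\ \dots,\ \sigma_j \vee \tau \]
and delete repetitions.
Each step $l$ with $i<l \leq j$ changes exactly one of the meet and the join.
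So we obtain a layout in which each such $l$ contributes one separation, of order at most $|\sigma_l|$.
One of these separations is $\tau$, so the sum of the orders has decreased, a contradiction.
\end{pf}

Consider a linked layout.
For indices $i \leq j$, write $i \sim j$ and $j \sim i$ if $|\sigma_i|=|\sigma_j|=\min_{i \leq l \leq j}|\sigma_l|$.
This is an equivalence relation.
For each class, with first index $i$, last index $j$ and $h=|\sigma_i|$, fix disjoint directed paths $P_1,\dots,P_h$ from $S_i$ to $S_j$ of least total length.

Let $l$ belong to this class.
Each $P_a$ meets $S_l$, and hence meets it in exactly one vertex, which we call $s_l(a)$.
The earlier vertices of $P_a$ lie in $L_l$, and the later ones lie in $R_l$.
For $l \leq m$ in the class, let $P_a[l,m]$ be the subpath of $P_a$ from $s_l(a)$ to $s_m(a)$.
It avoids $L_l \cup R_m$.

\begin{lemma} \label{colour}
For all $k,w$ there is an integer $q$ such that the following holds.
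For every linked layout of width at most $w$ of a digraph with no $k$-staircase, there is a function $\chi$ from its indices to $[q]$ such that if $l \leq m$, $l \sim m$ and $\chi(l)=\chi(m)$, then the vertex set of each $P_a[l,m]$ induces a strongly connected digraph.
\end{lemma}

\begin{pf}
Fix a class of $\sim$.
For $l \leq m$ in the class, write $l \sqsubseteq m$ if the vertex set of each $P_a[l,m]$ induces a strongly connected digraph.
This is a partial order.
By Dilworth's theorem, it suffices to show that every subset $I$ of the class that is large enough in terms of $k$ and $w$ has two comparable elements.

By Ramsey's theorem, we may assume that for each $a$, the vertices $s_l(a)$ with $l \in I$ are all equal or all distinct.
Paths of the first kind impose no condition.
Discard every second element of $I$, and also the last one.
Then on each path $P_a$ of the second kind, the edges with tails $s_l(a)$, for $l \in I$, exist and are disjoint.
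Applying Lemma \ref{stair} to each of these at most $w$ paths in turn, we find $l_1<l_2<l_3$ in $I$ with the following property.
For each such $P_a$, if $x_i=s_{l_i}(a)$ and $y_i$ is the next vertex of $P_a$, then $x_i$ is adjacent to $y_j$ for all $i,j \in [3]$.

By minimality, no edge of $D$ goes forwards between nonconsecutive vertices of $P_a$.
So $y_2x_1$ and $x_3y_1$ are edges.
Together with $P_a[l_1,l_3]$, they form a strongly connected digraph.
Hence $l_1 \sqsubseteq l_3$.
\end{pf}

For digraphs of bounded path-width, we can allow labels.

\begin{theorem} \label{bounded}
Let $k,w$ be positive integers, and let $(Q,\leq_Q)$ be a well-quasi-order.
For $i \geq 1$, let $D_i$ be a nonempty digraph with no $k$-staircase and with $\mu(D_i) \leq w$, and let $\psi_i:V(D_i) \to Q$.
Then there exist $i<j$ and a centred model of $D_i$ in $D_j$ such that $\psi_i(v) \leq_Q \psi_j(r_v)$ for all $v \in V(D_i)$.
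\end{theorem}

\begin{pf}
For each digraph, fix a linked layout of width at most $w$, paths as above, and a function $\chi$ from Lemma \ref{colour}.
The {\it type} of step $l$ consists of
\begin{itemize}
\item the numbers $|\sigma_{l-1}|$, $|\sigma_l|$, $\chi(l-1)$ and $\chi(l)$,
\item the set of pairs $(a,b)$ with $s_{l-1}(a)=s_l(b)$, and
\item the set of pairs $(a,b)$ such that $s_l(a)s_l(b)$ is an edge.
\end{itemize}
There are finitely many types, and we order them by equality.

Make the set of steps into a gap graph of depth $w+1$ as follows.
For $l<m$, let $g(l,m)=\min_{l \leq i<m}|\sigma_i|$.
Two steps are adjacent if they introduce adjacent vertices.
This graph is the underlying graph of the digraph with some isolated vertices added, so it has no $k$-staircase.
Label each step by its type and by the $Q$-label of the vertex that it moves.

By Corollary \ref{gapwqo}, there are $i<j$ and an embedding $f$ of the gap graph of $D=D_i$ in that of $D'=D_j$ that respects these labels.
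We use primes for objects belonging to $D'$, and let $n=|V(D)|$.

Let $l \in [2n-1]$.
Since $f$ preserves types, both $\sigma'_{f(l)}$ and $\sigma'_{f(l+1)-1}$ have order $|\sigma_l|$, and $\chi'(f(l))=\chi(l)=\chi'(f(l+1)-1)$.
Since $f$ preserves $g$, we have $f(l) \sim f(l+1)-1$.
So for $1 \leq a \leq |\sigma_l|$ we can define
\[ Y_l(a)=V\bigl(P'_a[f(l),f(l+1)-1]\bigr). \]
Each $D'[Y_l(a)]$ is strongly connected by Lemma \ref{colour}.
For $v \in V(D)$, let $X_v$ be the union of the sets $Y_l(a)$ with $s_l(a)=v$.
If $v$ is introduced at step $l$, let $r_v$ be the vertex introduced at step $f(l)$.
These steps have the same type, so $v=s_l(a)$ implies $r_v=s'_{f(l)}(a) \in X_v$.
Also $\psi_i(v) \leq_Q \psi_j(r_v)$.

\claim{1} The sets $X_v$ are pairwise disjoint, and each $D'[X_v]$ is strongly connected.

\claimpf{1}
Suppose that $z \in Y_l(a) \cap Y_m(b)$, where $l \leq m$.
We show that $s_l(a)=s_m(b)$ by induction on $m-l$.
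If $l=m$, then $a=b$.
If $l<m$, then $z \notin R'_{f(l+1)-1} \cup L'_{f(m)}$, so $z$ belongs to both $S'_{f(l+1)-1}$ and $S'_{f(l+1)}$.
Thus $z=s'_{f(l+1)-1}(a)=s'_{f(l+1)}(c)$ for some $c$.
Comparing types gives $s_l(a)=s_{l+1}(c)$.
As $z \in Y_{l+1}(c)$, the induction hypothesis applies.
So the sets $X_v$ are disjoint.

The indices $l$ with $v \in S_l$ are consecutive.
If $s_{l-1}(a)=s_l(b)$, then $s'_{f(l)-1}(a)=s'_{f(l)}(b)$, so $Y_{l-1}(a)$ meets $Y_l(b)$.
Hence $D'[X_v]$ is strongly connected.
$\Box$

\claim{2} For every edge $uv$ of $D$, there is an edge of $D'$ from $X_u$ to $r_v$.

\claimpf{2}
Let $l$ be the step at which the later of $u,v$ is introduced.

Suppose that step $l$ introduces $v$.
Then $v \in R_{l-1}$, so $u \notin L_{l-1}$.
Thus $u=s_l(a)$ and $v=s_l(b)$ for some $a,b$.
Comparing types, we find an edge from $s'_{f(l)}(a) \in X_u$ to $s'_{f(l)}(b)=r_v$.

Now suppose that step $l$ introduces $u$.
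Then $r_v \in L'_{f(l)} \cup S'_{f(l)}$.
If $r_v=s'_{f(l)}(b)$ for some $b$, then $v=s_l(b)$ by Claim 1, and comparing types shows that $r_ur_v$ is an edge.
Otherwise $r_v \in L'_{f(l)-1}$ and $r_u \in R'_{f(l)-1}$, so $r_vr_u$ is not an edge.
But $r_u$ and $r_v$ are adjacent, because $f$ sends edges to edges.
So again $r_ur_v$ is an edge.
$\Box$

\medskip

Claims 1 and 2 show that we have the required model.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}.}
We may assume that all $D_i$ are nonempty.
Let $t=|V(D_1)|$.
If some $D_j$ with $j \geq 2$ contains a centred model of $K_t$, then it contains one of $D_1$.
Otherwise $\mu$ is bounded on $D_2,D_3,\dots$ by Theorem \ref{width}, and Theorem \ref{bounded} applies.
\enspace\vrule height5pt depth0pt width5pt

\medskip

\noindent{\bf Proof of Corollary \ref{algorithm}.}
By Theorem \ref{main}, it suffices to test whether the input $D$ has a fixed nonempty digraph $H$ as a butterfly minor.
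Take $w$ from Theorem \ref{width} with $t=|V(H)|$.
For fixed $w$, one can decide in polynomial time whether $\mu(D) \leq w$ \cite{t}.
If $\mu(D)>w$, the answer is yes.

Otherwise $D$ has bounded directed tree-width, so the disjoint paths problem with any fixed number of terminal pairs can be solved on $D$ in polynomial time \cite{jrst}.
Having $H$ as a butterfly minor is equivalent to containing a subdivision of one of finitely many digraphs (see \cite{akkw}).
We test this by trying all choices of branch vertices and of the edges used at them.
\enspace\vrule height5pt depth0pt width5pt

\section{Antichains on two cliques} \label{sec:anti}

To prove Theorem \ref{dichotomy}, we use a relation that is weaker than both minor relations.
A {\it loose model} of $H$ in $D$ consists of disjoint sets $X_v \subseteq V(D)$ and centres $r_v \in X_v$, for $v \in V(H)$, such that for every edge $uv$ of $H$, there is a directed path from $r_u$ to $r_v$ in $D[X_u \cup X_v]$.
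Taking a subdigraph gives a loose model, and so does contracting a strongly connected subdigraph.
So does contracting a butterfly contractible edge $xy$: the centre is $y$ if no other edge has tail $x$, and is $x$ otherwise.
Since loose models compose, every butterfly minor and every strong minor of $D$ has a loose model in $D$.

Let $s=100$ and $n>2s$.
We define digraphs $M_n$ and $H_n$ on $A \cup B$, where $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$.
The {\it level} of $a_i$ and $b_i$ is $i$.
The first $s$ vertices of $A$ form its {\it bottom}, and the last $s$ form its {\it top}; likewise for $B$.
\begin{itemize}
\item Both digraphs have the edges $a_ia_j$ and $b_ib_j$ for $j<i$, and the {\it spine edges} $a_ia_{i+1}$ and $b_ib_{i+1}$. In both, each bottom and each top induces a copy of $K_s$.
\item In addition, $M_n$ has the edges $a_ib_i$ and $b_ia_i$ for $i \equiv 0 \pmod 3$, and the edges $a_{i+s}b_i$ and $b_{i+s}a_i$ for $i \equiv 1 \pmod 3$ with $i+s \leq n$.
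\item In addition, $H_n$ has the edges $a_ib_j$ for $0 \leq i-j \leq s$, and the edges $b_ja_i$ for $j \geq i$.
\end{itemize}
Note that $M_n$ is a subdigraph of $H_n$.
In each underlying graph, $A$ and $B$ are cliques.
In $M_n$ they are joined by a matching, since $s \equiv 1 \pmod 3$.
In $H_n$, the vertices $a_i$ and $b_j$ are adjacent exactly when $i \leq j+s$.

\begin{lemma} \label{nomodel}
If $n \geq 1000$ and $n' \geq 1000n$, then $M_n$ has no loose model in $H_{n'}$.
\end{lemma}

\begin{pf}
Suppose that there is such a model.
We use primes for the vertices and the two cliques of $H_{n'}$.
Let $Z_0$ be the union of the bottoms of $A'$ and $B'$, and let $Z_1$ be the union of their tops.
Let $X_A=\bigcup_{v \in A}X_v$ and $X_B=\bigcup_{v \in B}X_v$.
Let $\ell(v)$ be the level of $r_v$.

Below, $h$ ranges over the integers with $s \leq h \leq n'-s$.
The only edges of $H_{n'}$ from a level at most $h$ to a level greater than $h$ are $a'_ha'_{h+1}$ and $b'_hb'_{h+1}$.
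Say that an edge $uv$ of $M_n$ {\it rises at $h$} if $\ell(u) \leq h<\ell(v)$.
Then
\begin{equation} \label{rise}
\mbox{no three disjoint edges of $M_n$ rise at $h$.}
\end{equation}

\claim{1} Each bottom of $M_n$ has at least $s-2$ of its centres in $Z_0$. Each top has at least $s-2$ of its centres in $Z_1$.

\claimpf{1}
Let $K$ be a bottom or a top.
By (\ref{rise}), the number of $v \in K$ with $\ell(v) \leq h$ is at most $2$ or at least $s-2$.
It changes by at most $2$ when $h$ increases by $1$, so the same alternative holds for all $h$.
Hence $Z_0$ or $Z_1$ contains at least $s-2$ centres of $K$.

Suppose that $K$ is the top of $A$ and that these centres lie in $Z_0$.
Every vertex of $K$ has an edge to every other vertex of $A$.
So by (\ref{rise}) with $h=s$, all but two centres of $A$ lie in $Z_0$.
This is impossible, as $n-2>2s$.
The other three cases are symmetric.
$\Box$

\medskip

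In particular, each of $Z_0$ and $Z_1$ contains at most four vertices that are not centres.
By Claim 1, for each $h$, a spine edge in $A$ and a spine edge in $B$ rise at $h$.
Distinct spine edges rising at $h$ are disjoint, so by (\ref{rise}) there are no others.
The path representing one of them uses $a'_ha'_{h+1}$, and the path representing the other uses $b'_hb'_{h+1}$.
It follows that one of the sets $\{a'_s,\dots,a'_{n'-s+1}\}$ and $\{b'_s,\dots,b'_{n'-s+1}\}$ lies in $X_A$, and the other lies in $X_B$.
Exchanging $A$ and $B$ is an automorphism of $M_n$, so we may assume that
\begin{equation} \label{tracks}
(X_A \cap B') \cup (X_B \cap A') \subseteq Z_0 \cup Z_1.
\end{equation}

\claim{2} For each $h$, there are at most six vertices $v$ such that $\ell(v) \leq h$ and $X_v$ has a vertex of level greater than $h$. There are also at most six such that $\ell(v)>h$ and $X_v$ has a vertex of level at most $h$.

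\claimpf{2}
Let $\ell(v) \leq h$, and let $z \in X_v$ have level $h'>h$.
Since $z$ is not a centre, the case $z \in Z_1$ accounts for at most four vertices $v$.
If $z \notin Z_1$, then $v$ is an end of a spine edge rising at $h'$.
It must be the tail, so this edge also rises at $h$.
This accounts for at most two more vertices.
The second assertion is symmetric.
$\Box$

\claim{3} $|X_B \cap A' \cap Z_0| \leq 8$ and $|X_A \cap B' \cap Z_1| \leq 8$.

\claimpf{3}
By Claims 1 and 2, at least $s-8$ vertices $v$ in the bottom of $A$ satisfy $X_v \subseteq Z_0$.
Fix such a $v$.
For every other $u \in A$, there is an edge from $X_u$ to $X_v$.
If $X_v \subseteq B'$, then the tail of each such edge lies in $X_A \cap B'$, or lies in $A'$ and has level at most $2s$.
By (\ref{tracks}), there are at most $4s<n-1$ such vertices, a contradiction.
So $X_v$ meets $A' \cap Z_0$.
As $|A' \cap Z_0|=s$, the first inequality follows.
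The second follows in the same way from the edges leaving the top of $B$.
$\Box$

\medskip

There are only $2n$ centres, so we can choose $h \leq n'-2s$ such that no centre has level in $\{h+1,\dots,h+s\}$.
Call $v$ {\it low} if $\ell(v) \leq h$, and {\it high} otherwise.
Let $E$ be the set of edges of $M_n$ from high vertices of $A$ to low vertices of $B$.
They are pairwise disjoint.
We count them in two ways.

By Claim 2, applied at $h$ and at $h+s$, all but at most $12$ edges $uv \in E$ have $X_u$ entirely above level $h+s$ and $X_v$ entirely at levels at most $h$.
For these, an edge from $X_u$ to $X_v$ descends by more than $s$ levels, so it does not go from $A'$ to $B'$.
By (\ref{tracks}), it has its tail in $X_A \cap B' \cap Z_1$ or its head in $X_B \cap A' \cap Z_0$.
Claim 3 now gives $|E| \leq 12+16=28$.

On the other hand, let $a_ia_{i+1}$ and $b_jb_{j+1}$ be the spine edges rising at $h$.
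By their uniqueness and Claim 1, we have $s-2 \leq i \leq n-s+2$, the vertices $a_3,\dots,a_i$ are low, and the vertices $a_{i+1},\dots,a_{n-2}$ are high.
The same holds for $B$ and $j$.
If $i \geq j+9$, then three edges $a_tb_t$ with $j<t \leq i$ rise at $h$, contrary to (\ref{rise}).
So $j \geq i-8$.
Hence $a_{t+s}b_t \in E$ for every $t \equiv 1 \pmod 3$ with $i-s+5 \leq t \leq i-8$.
This range contains $88$ integers, so $|E| \geq 29$, a contradiction.
\end{pf}

\noindent{\bf Proof of Theorem \ref{dichotomy}.}
Statement 3 implies Statements 1 and 2 by Theorem \ref{main}.

Suppose that Statement 3 fails.
Apply Ramsey's theorem to the pairs of indices of large staircases in members of $\G$.
Since the independence number is bounded, we obtain arbitrarily large staircases in which the $u_i$ form a clique, the $v_i$ form a clique, and $u_j$ is adjacent to $v_i$ either for no pair $i<j$ or for all such pairs.
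One of these two possibilities occurs for arbitrarily large staircases.

In the first case, the cliques are joined by a perfect matching.
As $\G$ is closed under taking induced subgraphs, $\D$ contains every $M_n$.
In the second case, $u_j$ is adjacent to $v_i$ exactly when $i \leq j$.
Taking $a_i=v_i$ and $b_j=u_{j+s}$ shows that $\D$ contains every $H_n$.

Let $n_i=1000^i$.
Since $M_n$ is a subdigraph of $H_n$, Lemma \ref{nomodel} shows that in each of the sequences $M_{n_1},M_{n_2},\dots$ and $H_{n_1},H_{n_2},\dots$, no term has a loose model in a later term.
So Statements 1 and 2 both fail.
\enspace\vrule height5pt depth0pt width5pt

\end{document}
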